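\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}
\title{\textbf{Classification for the Allen--Cahn and Ginzburg--Landau equations in a strip up to the second critical width}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all solutions of $\Delta u+u-u^3=0$ that vanish on the boundary of a planar strip of width at most $2\pi$. No smallness, symmetry or growth condition is imposed. Every solution is one-dimensional, heteroclinic or periodic, and the periodic ones are determined up to translation by their Hamiltonian. The width $2\pi$ is sharp. As a consequence, the Chafee--Infante count of solutions, with their Morse indices, holds on every rectangle with one side at most $2\pi$. In the same range of widths, solutions of the complex Ginzburg--Landau equation are modulated periodic waves or are asymptotic to plane waves. The uniform spectral gap used in invariant manifold theory fails near the width $2\pi$. We replace it by a cone inequality that holds for all measurable potentials with values in $[-8,4]$.
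\end{abstract}

\section{Introduction}

On an interval, all solutions of the Dirichlet problem for the Allen--Cahn equation can be read off from the phase plane, as in the work of Chafee--Infante \cite{CI}. In a strip there is still a conserved Hamiltonian, but the phase space is infinite dimensional. This paper determines the widths for which the phase-plane description remains complete.

Let $I=(-\pi/2,\pi/2)$ and $S=\R\times I$, with coordinates $(t,x)$. We consider solutions $u\in C^2(S)\cap C(\overline S)$ of
\begin{equation}\label{eq:main}
\Delta u+f(u)=0\quad\text{in }S,\qquad u=0\quad\text{on }\partial S.
\end{equation}
The main example is $f(u)=\lambda(u-u^3)$. After scaling, this is $\Delta u+u-u^3=0$ in a strip of width $\pi\sqrt\lambda$, and every solution satisfies $|u|\le1$ (Lemma~\ref{lem:KO}). The first two Dirichlet eigenvalues of $I$ are $1$ and $4$. If $0<\lambda\le1$, the only solution is zero, so the first nontrivial range is $1<\lambda\le4$.

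The description of bounded solutions between the first two eigenvalues goes back to Kirchg\"assner--Scheurle \cite{KS} and Kirchg\"assner \cite{K}. Their work shows that small solutions are periodic in $t$; see also Berestycki--Graham \cite{BG}. Solutions of arbitrary size were studied by dynamical methods in Calsina--Mora--Sol\`a-Morales \cite{CMS}, Mielke \cite{M} and Fiedler--Scheel--Vishik \cite{FSV}. These methods give a two-dimensional reduction when the spectral gap of the cross-section is large compared with the Lipschitz constant of $f$. For the Allen--Cahn equation this condition is lost before $\lambda$ reaches $4$, and better constants cannot recover it (Remark~\ref{rem:gap}). We know of no earlier classification in the whole range $1<\lambda\le4$. Classifications by the Hamiltonian were obtained recently for other equations by Jin--Liao--Xiong \cite{JLX} and Wei--Yang \cite{WY}.

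We treat all odd functions $f\in C^1([-1,1])$ such that
\begin{equation}\label{eq:F}
f(1)=0,\qquad 1<\lambda:=f'(0)\le4,\qquad -8\le f'(s)<\frac{f(s)}s\quad\text{for }0<s\le1 .
\end{equation}
These include $\lambda(s-|s|^{p-1}s)$ for $1<p\le3$, and $\frac\lambda\pi\sin\pi s$. The Hamiltonian
\[
\mathcal H(u)=\int_I\Bigl(\frac12u_t^2-\frac12u_x^2+\int_0^{u}f(s)\,ds\Bigr)dx
\]
of a solution is independent of $t$.

There are three classical kinds of nonzero solutions. The first is the positive solution $\phi=\phi(x)$ on $I$; put $H_*=\mathcal H(\phi)$. Next, let $L_c=\pi/\sqrt{\lambda-1}$. For $L>L_c$ there is a unique positive solution on the rectangle $R_L=(0,L)\times I$. Odd reflection extends it to a solution $u_L$ of \eqref{eq:main} with least period $2L$. Finally, the maximal solution on the half-strip $R_\infty$ extends to an odd solution $u_\infty$, which tends to $\pm\phi$ as $t\to\pm\infty$. These solutions are constructed in Section~\ref{sec:family}. Our first theorem says that there are no others.

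\begin{theorem}\label{thm:class}
Assume \eqref{eq:F}, and let $u$ solve \eqref{eq:main} with $|u|\le1$. Then $0\le\mathcal H(u)\le H_*$, and the following hold.
\begin{enumerate}
\item If $\mathcal H(u)=0$, then $u=0$.
\item If $0<\mathcal H(u)<H_*$, then $u$ is a translate in $t$ of $u_L$ for a unique $L\in(L_c,\infty)$.
\item If $\mathcal H(u)=H_*$, then $u=\pm\phi$ or $u$ is a translate in $t$ of $\pm u_\infty$.
\end{enumerate}
The map $L\mapsto\mathcal H(u_L)$ is an increasing homeomorphism from $(L_c,\infty)$ onto $(0,H_*)$.
\end{theorem}

This gives the complete bifurcation diagram on rectangles of arbitrary length.

\begin{theorem}\label{thm:rect}
Assume \eqref{eq:F}. Let $\ell>0$, and let $N$ be the number of integers $k$ with $1\le k<\ell/L_c$. The problem
\[
\Delta u+f(u)=0\ \text{ in }R_\ell,\qquad u=0\ \text{ on }\partial R_\ell,\qquad |u|\le1
\]
has exactly $2N+1$ solutions, namely $0$ and $\pm u_{\ell/k}$ for $1\le k\le N$. The solutions $\pm u_{\ell/k}$ are nondegenerate and have Morse index $k-1$.
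\end{theorem}

\begin{remark}
The bound $\lambda\le4$ is sharp. Let $f(u)=\lambda(u-u^3)$ with $\lambda>4$. For every $L>\pi/\sqrt{\lambda-4}$ there is a positive solution on $(0,L)\times(0,\pi/2)$. Its odd extension is a nonzero periodic solution of \eqref{eq:main} that is odd in $x$. Thus Theorem~\ref{thm:class} fails, and Theorem~\ref{thm:rect} fails on all long rectangles.
\end{remark}

Both theorems rest on a statement that needs neither oddness nor concavity of $f$. Set
\[
e_j(x)=\sqrt{2/\pi}\,\cos jx\quad(j=1,3,5,\dots),\qquad q_u(t)=\int_Iu(t,x)e_1(x)\,dx .
\]
We call $(q_u(0),q_u'(0))$ the \emph{data} of $u$.

\begin{theorem}\label{thm:PB}
Let $J$ be a compact interval containing $0$, and let $f:J\to\R$ satisfy
\begin{equation}\label{eq:slope}
-8\le\frac{f(s_1)-f(s_2)}{s_1-s_2}<4\qquad\text{for all }s_1\ne s_2\text{ in }J.
\end{equation}
Then solutions of \eqref{eq:main} with values in $J$ are even in $x$, and two of them with the same data coincide. Each of them is either periodic in $t$ (possibly constant in $t$), or converges to $t$-independent solutions as $t\to+\infty$ and as $t\to-\infty$.
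\end{theorem}

The constant $4$ cannot be increased. For $f(s)=\lambda s$ with $\lambda>4$, the function $\cos(\sqrt{\lambda-1}\,t)\cos x+\cos(\sqrt{\lambda-4}\,t)\sin2x$ is a solution, and it is in general only quasiperiodic. We do not claim that the constant $-8$ is optimal.

The method also applies to the Ginzburg--Landau, or stationary Gross--Pitaevskii, equation
\begin{equation}\label{eq:GL}
\Delta u+\lambda(1-|u|^2)u=0\quad\text{in }S,\qquad u=0\quad\text{on }\partial S,\qquad u:\overline S\to\mathbb C .
\end{equation}

\begin{theorem}\label{thm:GL}
Let $1<\lambda\le4$. Every solution $u$ of \eqref{eq:GL} is even in $x$ and is determined by its data in $\mathbb C^2$. Moreover:
\begin{enumerate}
\item If $q_u(t_0)$ and $q_u'(t_0)$ are linearly dependent over $\R$ for some $t_0$, then $e^{i\alpha}u$ is real for some $\alpha\in\R$, and is one of the solutions in Theorem~\ref{thm:class}.
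\item Either $u=e^{i\omega t}v$ with $\omega\in\R$ and $v$ periodic in $t$, or every limit of translates $u(t_j+\cdot,\cdot)$ with $|t_j|\to\infty$ is a plane wave $e^{i\omega t}\chi(x)$, possibly zero.
\end{enumerate}
\end{theorem}

In the complex case we do not determine which data occur.

We now describe the proof. The difference of two solutions satisfies a linear equation whose potential is known only to lie in $[-8,4]$. We separate the first Fourier mode from the others and differentiate an indefinite quadratic form of the Cauchy data. A reduction to two projections of the Cauchy data, and a form of this type, are used by Jin--Liao--Xiong \cite[Section~2 and Lemma~A.1]{JLX}. There the splitting moves with the potential, and a bound on the $t$-derivative of the potential is needed. Cone conditions with a solution-dependent exponent were used for parabolic equations by Mallet-Paret--Sell \cite{MPS} and Kostianko--Zelik \cite{KZ}.

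Here the splitting is fixed and no derivative of the potential appears. The coupling between the first mode and the others is absorbed by completing a square. What remains is to show that a potential which raises the growth rate of the first mode also raises the rate of the higher even modes. This follows from an elementary inequality on $I$.

Section~\ref{sec:linear} contains the linear theory. Theorems~\ref{thm:PB}, \ref{thm:class} and~\ref{thm:rect} are proved in Section~\ref{sec:class}, and Theorem~\ref{thm:GL} in Section~\ref{sec:GL}.

\section{A cone inequality and the linear theory}\label{sec:linear}

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(I;\R^d)$, where $d=1$ or $2$. The functions $e_j$ form an orthonormal basis of the even scalar functions. For $g\in L^2(I;\R^d)$ we put $g_j=\int_Ige_j\,dx\in\R^d$.

Let $W$ be a bounded measurable function on $S$ whose values are symmetric $d\times d$ matrices. We study solutions $h\in H^2_{\rm loc}(\overline S;\R^d)$ of
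\begin{equation}\label{eq:lin}
\Delta h+(4-W)h=0\quad\text{in }S,\qquad h=0\quad\text{on }\partial S .
\end{equation}
We say that $h$ is \emph{tempered} if $\|h(t)\|$ grows at most polynomially in $|t|$. By the local $H^2$ estimate and the trace theorem, the same is then true of $\|h_t(t)\|$.

\subsection{Odd solutions}

\begin{lemma}\label{lem:odd}
Let $h$ be a bounded solution of \eqref{eq:lin} that is odd in $x$. If $Wh\cdot h>0$ almost everywhere on $\{h\ne0\}$, then $h=0$.
\end{lemma}

\begin{proof}
Odd functions in $H_0^1(I)$ satisfy $\|h_x\|^2\ge4\|h\|^2$. Hence
\[
\frac12\frac{d^2}{dt^2}\|h\|^2=\|h_t\|^2+\|h_x\|^2-4\|h\|^2+\langle Wh,h\rangle\ge\langle Wh,h\rangle\ge0 .
\]
A bounded convex function on $\R$ is constant. Thus $\langle Wh,h\rangle=0$ for almost every $t$, and $h=0$.
\end{proof}

\subsection{The cone identity}

From now on $W$ is even in $x$. For a constant $\kappa>0$ and a real function $\gamma(t)$, define the matrices
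\[
w(t)=\int_IWe_1^2\,dx,\qquad \rho(t)=\frac{\kappa^2-3+w(t)}{2\kappa},
\]
where scalars stand for multiples of the identity. On even $g\in H^1_0(I;\R^d)$ define the quadratic form
\begin{equation}\label{eq:B}
\mathcal B_t(g)=\langle Wg,g\rangle+(2\kappa\gamma+\kappa^2-3)|g_1|^2+\sum_{j\ge3}(j^2-4-\gamma^2)|g_j|^2 .
\end{equation}
Sums over the index $j$ always run over odd integers.

\begin{definition}
The potential $W$ is \emph{admissible} if there are $\kappa>0$ and a bounded measurable function $\gamma$ with $\inf\gamma>0$ such that, for almost every $t$, the matrix $\gamma(t)-\rho(t)$ is nonnegative and $\mathcal B_t(g)>0$ for all even $g\ne0$.
\end{definition}

\begin{proposition}\label{prop:two}
Let $W$ be admissible, and let $h$ be a tempered solution of \eqref{eq:lin} that is even in $x$. If $q_h(0)=q_h'(0)=0$, then $h=0$.
\end{proposition}

\begin{proof}
Write $h=qe_1+z$ with $q=q_h$, and put
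\[
p=q',\qquad y=z_t,\qquad m=\int_Ie_1Wz\,dx .
\]
Equation \eqref{eq:lin} gives, for almost every $t$,
\[
p'=(w-3)q+m,\qquad
\frac d{dt}\langle z,y\rangle=\|y\|^2+\|z_x\|^2-4\|z\|^2+\langle Wz,z\rangle+m\cdot q .
\]
Consider the locally absolutely continuous function
\[
F=\langle z,y\rangle-\frac\kappa2|q|^2-\frac1{2\kappa}|p|^2 .
\]
Set $\xi=\frac12(q+p/\kappa)$ and $s=\frac12(q-p/\kappa)$. Then $F=\langle z,y\rangle-\kappa(|\xi|^2+|s|^2)$, and
\begin{align*}
F'&=\|y\|^2+\|z_x\|^2-4\|z\|^2+\langle Wz,z\rangle+2m\cdot s-2p\cdot\rho q,\\
2p\cdot\rho q&=2\kappa(\xi\cdot\rho\xi-s\cdot\rho s).
\end{align*}
Only $s$, and not $\xi$, is coupled to $z$. Put $g=se_1+z$, so that
\[
\langle Wg,g\rangle=\langle Wz,z\rangle+2m\cdot s+s\cdot ws .
\]
Since $2\kappa\rho=\kappa^2-3+w$, we obtain
\begin{equation}\label{eq:cone}
F'-2\gamma F=\|y-\gamma z\|^2+2\kappa\,\xi\cdot(\gamma-\rho)\xi+\mathcal B_t(g)\ge\mathcal B_t(g).
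\end{equation}

We have $F(0)=\langle z(0),y(0)\rangle$. Replacing $t$ by $-t$ preserves admissibility and changes the sign of $F(0)$, so we may assume that $F(0)\ge0$. Let $\Gamma(t)=\int_0^t\gamma$. Since $h$ is tempered and $\inf\gamma>0$, the product $e^{-2\Gamma}F$ tends to zero as $t\to+\infty$. By \eqref{eq:cone},
\[
0\ge-F(0)\ge\int_0^\infty e^{-2\Gamma}\,\mathcal B_t(g)\,dt\ge0 .
\]
Thus $F(0)=0$ and $g=0$ for $t>0$. This means that $z=0$ and $q'=\kappa q$ for $t>0$. As $q(0)=0$, we get $h=0$ for $t\ge0$. Since $F(0)=0$, the same argument applies to $h(-t,x)$.
\end{proof}

\subsection{Admissible potentials}

The form \eqref{eq:B} has at most one negative coefficient in our applications, that of $|g_3|^2$. The next lemma compensates for it using only the average of the potential against $e_1^2$.

\begin{lemma}\label{lem:key}
Let $\sigma:I\to[0,M]$ be measurable, and put $a=\int_I\sigma e_1^2\,dx$. Let $b,r>0$. Assume either that $r^2<5$, or that $r^2\ge5$ and there is $G$ with $0<G\le\min\{b,21-r^2\}$ such that
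\begin{equation}\label{eq:key}
a-\frac{4M}{3\pi}>(G+M)\,\frac{r^2-5}{G+r^2-5}.
\end{equation}
Then every nonzero even $g\in H^1_0(I;\R^d)$ satisfies
\[
\int_I\sigma|g|^2\,dx+b|g_1|^2+\sum_{j\ge3}(j^2-4-r^2)|g_j|^2>0 .
\]
\end{lemma}

\begin{proof}
If $r^2<5$, all the coefficients are positive. Otherwise put $\Lambda=G+r^2-5$. By the choice of $G$, the expression is at least
\[
\int_I(\sigma+G)|g|^2\,dx-\Lambda|g_3|^2 .
\]
By the Cauchy--Schwarz inequality, it is enough to prove that
\begin{equation}\label{eq:CS}
\Lambda\int_I\frac{e_3^2}{\sigma+G}\,dx<1 .
\end{equation}
Let $a_3=\int_I\sigma e_3^2\,dx$. Since $e_1^2-e_3^2=\frac4\pi\sin^22x\cos2x$, we have
\[
a-a_3\le M\int_{-\pi/4}^{\pi/4}\frac4\pi\sin^22x\cos2x\,dx=\frac{4M}{3\pi}.
\]
Hence \eqref{eq:key} gives $a_3>(G+M)(1-G/\Lambda)$. By convexity,
\[
\frac1{\sigma+G}\le\frac{G+M-\sigma}{G(G+M)}\qquad\text{for }0\le\sigma\le M .
\]
Therefore the left side of \eqref{eq:CS} is at most $\Lambda(G+M-a_3)/(G(G+M))<1$.
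\end{proof}

\begin{proposition}\label{prop:scalar}
Let $d=1$. Every measurable potential that is even in $x$ and satisfies $0\le W\le12$ is admissible.
\end{proposition}

\begin{proof}
Take $\kappa=3$ and $\gamma=\rho=1+w/6\in[1,3]$. For fixed $t$, the form $\mathcal B_t$ is the one in Lemma~\ref{lem:key} with
\[
\sigma=W,\qquad M=12,\qquad r=\gamma,\qquad a=6(r-1),\qquad b=6r+6 .
\]
If $\sqrt5\le r\le3$, we may take $G=12$, and \eqref{eq:key} becomes
\[
6(r-1)-\frac{16}\pi>24\,\frac{r^2-5}{r^2+7}.
\]
The derivative of the right side is $576r/(r^2+7)^2$. This is decreasing on $[\sqrt5,3]$, so it is at least $27/4>6$. Thus it suffices to check the inequality at $r=3$, where it reads $12-16/\pi>6$.
\end{proof}

The following version is used in Section~\ref{sec:GL}.

\begin{proposition}\label{prop:matrix}
Let $W$ be even in $x$. Suppose that $c+\sigma\le W\le c+3\sigma$, where $c\ge0$ is a constant and $\sigma$ is a measurable scalar function with
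\[
0\le\sigma\le3.65,\qquad a(t):=\int_I\sigma e_1^2\,dx\le3.1 .
\]
Then $W$ is admissible.
\end{proposition}

\begin{proof}
Put
\[
\kappa^2=\frac{25}4+c,\qquad \nu=c+3a-3,\qquad \gamma=\frac{\kappa^2+\nu}{2\kappa},\qquad r=\frac{13+12a}{20}\le2.51 .
\]
Then $\gamma\ge13/(8\kappa)$, and $\gamma\ge\rho$ because $w\le c+3a$. Moreover,
\begin{gather*}
\gamma^2-c=3a-3+\frac{(37/4-3a)^2}{4\kappa^2}\le3a-3+\frac{(37/4-3a)^2}{25}=r^2,\\
2\kappa\gamma+\kappa^2-3=\frac{13}2+3c+3a\ge5r+\frac{13}4 .
\end{gather*}
Since $W\ge c+\sigma$, the form $\mathcal B_t$ is bounded below by the one in Lemma~\ref{lem:key} with $M=3.65$ and $b=5r+13/4$.

If $\sqrt5\le r\le2.51$, we may take $G=14$. As $4M/(3\pi)<1.55$, condition \eqref{eq:key} follows from
\[
\frac{20r-13}{12}-1.55>17.65\,\frac{r^2-5}{r^2+9}.
\]
On this interval the derivative of the right side, $17.65\cdot28r/(r^2+9)^2$, exceeds $4$, while that of the left side is $5/3$. So it suffices to check $r=2.51$. There the left side is $1.55$ and the right side is less than $1.5$.
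\end{proof}

\section{The scalar equation}\label{sec:class}

\subsection{Solutions are determined by their data}

Under \eqref{eq:slope}, let $\mathcal S$ be the set of solutions of \eqref{eq:main} with values in $J$. By boundary regularity, $\mathcal S$ is bounded in $C^{2,\alpha}(\overline S)$ and compact in $C^2_{\rm loc}(\overline S)$. It is invariant under translations in $t$ and under the reflections in $t$ and in $x$.

\begin{proof}[Proof of Theorem~\ref{thm:PB}]
Let $u_1,u_2\in\mathcal S$. Their difference $h$ solves \eqref{eq:lin} with
\[
W=4-\frac{f(u_1)-f(u_2)}{u_1-u_2}\in(0,12]\quad\text{on }\{h\ne0\},\qquad W=0\quad\text{elsewhere}.
\]
Taking $u_2(t,x)=u_1(t,-x)$, we see from Lemma~\ref{lem:odd} that every element of $\mathcal S$ is even in $x$. For general $u_1,u_2$, the potential $W$ is therefore even. Propositions~\ref{prop:two} and~\ref{prop:scalar} show that $u_1=u_2$ if their data agree.

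Let $u\in\mathcal S$. If $q_u'(t_0)=0$, then $u(t_0+t,x)$ and $u(t_0-t,x)$ have the same data, so $u$ is even about $t_0$. Hence $u$ is periodic if $q_u$ has two critical points.

Otherwise $q_u$ is monotone near $+\infty$ and has a limit $q_+$. Any limit $v$ of translates $u(t_j+\cdot,\cdot)$, with $t_j\to+\infty$, satisfies $q_v\equiv q_+$. Thus $v$ has the same data as all its translates, and is independent of $t$. It is also determined by $q_+$. By compactness, $u(t,\cdot)\to v$ in $C^2(\overline I)$ as $t\to+\infty$. The other end is treated in the same way.
\end{proof}

\subsection{The periodic family}\label{sec:family}

For the rest of this section we assume \eqref{eq:F} and take $J=[-1,1]$. The function $f(s)/s$ decreases strictly from $\lambda$ to $0$ on $(0,1]$. Hence $f'(s)<4$ for $s\ne0$, and \eqref{eq:slope} holds.

We recall the classical construction of maximal solutions; see Berestycki \cite{B}. Let $\Omega$ be $S$ or a translate of $R_L$, where $0<L\le\infty$. Put $v_0=1$, and let $v_{k+1}$ be the bounded solution of
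\[
(8-\Delta)v_{k+1}=f(v_k)+8v_k\quad\text{in }\Omega,\qquad v_{k+1}=0\quad\text{on }\partial\Omega .
\]
The function $f(s)+8s$ is nondecreasing. By the maximum principle, $v_k$ decreases to a solution $U_\Omega\ge0$. Induction on $k$ gives two properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v\in C(\overline\Omega)$ vanishes on $\partial\Omega$, $0\le v\le1$, and $\Delta v+f(v)\ge0$ in distributions, then $v\le U_\Omega$. By Kato's inequality, this applies to $v=|u|$ for every solution $u$ on $\Omega$ with $|u|\le1$.
\item If $\Omega'\subset\Omega$, then $U_{\Omega'}\le U_\Omega$ on $\Omega'$.
\end{enumerate}
In particular, $U_\Omega$ has all the symmetries of $\Omega$.

For finite $L$, testing with the first eigenfunction shows that $U_{R_L}=0$ if $L\le L_c$. If $L>L_c$, a small multiple of this eigenfunction is a subsolution, so $U:=U_{R_L}>0$. Any other positive solution $v$ satisfies $v\le U$ and
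\[
\int_{R_L}Uv\,\bigl(f(v)/v-f(U)/U\bigr)=0,
\]
so $v=U$. In the same way, $\phi=U_S$ is the only positive solution on $I$. By (a),
\begin{equation}\label{eq:phi}
|u|\le\phi\qquad\text{for every }u\in\mathcal S .
\end{equation}
For $L_c<L\le\infty$, let $u_L\in\mathcal S$ be the extension of $U_{R_L}$ by odd reflections in $t$. Put $u_{L_c}=0$ and $q_L=q_{u_L}$.

\begin{lemma}\label{lem:family}
The map $L\mapsto u_L$ is continuous from $[L_c,\infty]$ to $\mathcal S$, and $u_\infty(t,\cdot)\to\phi$ as $t\to+\infty$. Moreover:
\begin{enumerate}
\item $q_L'(0)$ and $\mathcal H(u_L)$ are strictly increasing in $L$, and $\mathcal H(u_\infty)=H_*>0$.
\item For finite $L$ we have $q_L'(L/2)=0$, and $q_L(L/2)$ takes every value in $(0,q_\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_j\to L<\infty$. Any limit of $u_{L_j}$ is odd about $t=0$ and $t=L$, and is nonnegative on $R_L$. If $L>L_c$, it is nonzero by (b). It therefore equals $u_L$, which proves continuity at finite $L$.

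By (b), $u_L$ increases on $R_\infty$, in each bounded set for large $L$, to a solution $v$ with $0<v\le u_\infty$. We extend $v$ oddly. Property (b) also gives
\begin{equation}\label{eq:shift}
u_L(t,x)\le u_{L+\tau}(t+\tau,x)\qquad\text{for }0<t<L\le\infty,\ \tau\ge0 .
\end{equation}
Hence $v$ and $u_\infty$ are nondecreasing in $t>0$. Their limits are positive solutions on $I$, so both equal $\phi$. Conservation of $\mathcal H$ now yields
\[
\tfrac12\|v_t(0)\|^2=H_*=\tfrac12\|\partial_tu_\infty(0)\|^2 .
\]
Since $0\le v_t(0,\cdot)\le\partial_tu_\infty(0,\cdot)$, these two functions are equal. Theorem~\ref{thm:PB} gives $v=u_\infty$, which is continuity at $L=\infty$.

If $L<L'$, then $0\le\partial_tu_L(0,\cdot)\le\partial_tu_{L'}(0,\cdot)$ by (b). These functions are not identical, by Theorem~\ref{thm:PB}. Since $\mathcal H(u_L)=\frac12\|\partial_tu_L(0)\|^2$, this proves (i).

The function $u_L$ is even about $t=L/2$, so $q_L'(L/2)=0$. By \eqref{eq:phi} and \eqref{eq:shift},
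\[
u_{L/2+t}(t,\cdot)\le u_L(L/2,\cdot)\le\phi\qquad\text{for }0<t\le L/2 .
\]
Letting first $L\to\infty$ and then $t\to\infty$, we get $q_L(L/2)\to q_\phi$. Part (ii) follows by continuity from $u_{L_c}=0$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\mathcal F$ consist of $0$, $\pm\phi$, and the translates of $\pm u_L$ for $L_c<L\le\infty$. By Lemma~\ref{lem:family}(i) and the identity $-u_L=u_L(\cdot+L,\cdot)$ for finite $L$, it is enough to show that $\mathcal S=\mathcal F$. Let $u\in\mathcal S$.

Suppose first that $q_u$ has a zero, which we may take to be $t=0$. Then $u(t,x)$ and $-u(-t,x)$ have the same data. So $u$ is odd in $t$ and vanishes on $\partial R_\infty$. By (a), $|u|\le u_\infty$ on $R_\infty$, and hence $|q_u'(0)|\le q_\infty'(0)$. By Lemma~\ref{lem:family}, the data of $u$ are those of $\pm u_L$ for some $L\in[L_c,\infty]$. Thus $u\in\mathcal F$.

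Suppose next that $q_u'(t_0)=0$ for some $t_0$. By \eqref{eq:phi}, $|q_u(t_0)|\le q_\phi$. By Lemma~\ref{lem:family}(ii), the data of $u(t_0+\cdot,\cdot)$ are those of $0$, of $\pm\phi$, or of some $\pm u_L(L/2+\cdot,\cdot)$. Again $u\in\mathcal F$. In particular, the only $t$-independent solutions are $0$ and $\pm\phi$.

In the remaining case $q_u$ is strictly monotone and has one sign. By Theorem~\ref{thm:PB}, $u$ then tends to $0$ at one end and to $\phi$ or $-\phi$ at the other. This contradicts the conservation of $\mathcal H$, since $\mathcal H(0)=0<H_*$.
\end{proof}

\subsection{The linearized equation and rectangles}

Let $\mu(L)$ be the first Dirichlet eigenvalue of $-\Delta-f'(u_L)$ on $R_L$, with eigenfunction $\varphi>0$. For $L_c<L<\infty$,
\begin{equation}\label{eq:mu}
\mu(L)\int_{R_L}u_L\varphi=\int_{R_L}\bigl(f(u_L)-f'(u_L)u_L\bigr)\varphi>0 .
\end{equation}

\begin{proposition}\label{prop:kernel}
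Let $L_c<L<\infty$. Every bounded solution of $\Delta h+f'(u_L)h=0$ in $S$ that vanishes on $\partial S$ is a multiple of $\partial_tu_L$.
\end{proposition}

\begin{proof}
The potential $W=4-f'(u_L)$ is even in $x$, takes values in $[0,12]$, and is positive almost everywhere. By Lemma~\ref{lem:odd}, the odd part of $h$ vanishes. By Propositions~\ref{prop:two} and~\ref{prop:scalar}, the space of even tempered solutions has dimension at most two.

Put $v_L(\tau,x)=u_L(L\tau,x)$, which has period $2$ in $\tau$. By \eqref{eq:mu} and the implicit function theorem, $L\mapsto v_L$ is of class $C^1$ with values in $H^2\cap H^1_0(R_1)$. Hence
\[
\partial_Lu_L(t,x)=(\partial_Lv_L)(t/L,x)-\frac tL\,\partial_tu_L(t,x)
\]
is an even tempered solution. It is unbounded, because the first term is periodic and $\partial_tu_L$ is periodic and nonzero. So $\partial_tu_L$ and $\partial_Lu_L$ span the even tempered solutions, and only the multiples of the first are bounded.
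\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
A nonzero solution on $R_\ell$ extends by odd reflections to a periodic solution $u\in\mathcal S$ with $q_u(0)=q_u(\ell)=0$. The zero set of $q_L$ is $L\mathbb Z$. By Theorem~\ref{thm:class}, $u=\pm u_L$ with $L>L_c$ and $\ell=kL$ for an integer $k\ge1$. Conversely, all these functions are solutions on $R_\ell$.

An element of the kernel of the linearized operator on $R_{kL}$ extends to a bounded solution on $S$ that is odd in $t$. Since $\partial_tu_L$ is even in $t$, Proposition~\ref{prop:kernel} shows that the kernel is trivial.

Fix $k$. The Dirichlet eigenvalues of $-\Delta-f'(u_L)$ on $R_{kL}$ depend continuously on $L\in[L_c,\infty)$ and do not vanish for $L>L_c$. So the Morse index is independent of $L>L_c$. At $L=L_c$ the eigenvalues are
\[
n^2-\lambda+(\lambda-1)\frac{i^2}{k^2},\qquad i,n=1,2,3,\dots
\]
Since $\lambda\le4$, exactly $k-1$ of them are negative, and the $k$-th is a simple zero. Odd reflection of $\varphi$ shows that $\mu(L)$ is an eigenvalue on $R_{kL}$. It is positive and tends to zero as $L\downarrow L_c$, so it is the $k$-th eigenvalue when $L$ is close to $L_c$. Hence the index is $k-1$.
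\end{proof}

\section{The Ginzburg--Landau equation}\label{sec:GL}

In this section $f(s)=\lambda(s-s^3)$ with $1<\lambda\le4$, and $\phi$ is the corresponding positive solution on $I$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:KO}
Every solution of \eqref{eq:GL} satisfies $|u|\le\phi\le1$.
\end{lemma}

\begin{proof}
Extend $v=(|u|^2-1)_+$ by zero outside $S$. It vanishes in a neighborhood of $\partial S$, and Kato's inequality gives $\Delta v\ge2\lambda v^2$ in $\R^2$. A locally square integrable distributional solution of $\Delta v\ge|v|v$ in the whole space is nonpositive, by Brezis \cite[Lemma~2]{Br}. After scaling, this gives $|u|\le1$. Since $\Delta|u|+f(|u|)\ge0$, property (a) of Section~\ref{sec:family} gives $|u|\le\phi$.
\end{proof}

\begin{lemma}\label{lem:phi}
We have $\lambda\phi^2<3.65$ and $\int_I\lambda\phi^2e_1^2\,dx<3.1$.
\end{lemma}

\begin{proof}
Let $\theta=x+\pi/2$. In terms of Jacobi's elliptic functions,
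\begin{equation}\label{eq:sn}
\lambda\phi^2=2k^2\beta^2\sn^2(\beta\theta,k),\qquad \beta=\frac{2K(k)}\pi,\qquad \lambda=(1+k^2)\beta^2 .
\end{equation}
Let $\zeta\in(0,1)$ be the nome of the modulus $k$. We use the standard formulas \cite[\S22.2 and \S22.11]{DLMF}
\[
\beta=\Bigl(1+2\sum_{n\ge1}\zeta^{n^2}\Bigr)^2,\qquad
k\beta=4\zeta^{1/2}\Bigl(\sum_{n\ge0}\zeta^{n(n+1)}\Bigr)^2,
\]
and the Fourier series of $\sn^2$, which gives
\[
\lambda\phi^2=16\sum_{n\ge1}c_n(1-\cos2n\theta),\qquad c_n=\frac{n\zeta^n}{1-\zeta^{2n}} .
\]
The first two formulas imply
\[
4\ge\lambda\ge(1+2\zeta)^4+16\zeta(1+\zeta^2)^4\ge1+24(\zeta+\zeta^2+4\zeta^3).
\]
The right side exceeds $4$ at $\zeta=0.1085$, so $\zeta<0.1085$. Using $c_n\le n\zeta^n/(1-\zeta^4)$ for $n\ge2$ and summing the resulting series, we find
\[
c_1<0.1098,\qquad \sum_{n\ge2}c_n<0.0281,\qquad \sum_{n\ge3,\ n\text{ odd}}c_n<0.004 .
\]
The maximum of $\phi$ is attained at $\theta=\pi/2$, and $e_1^2=(1-\cos2\theta)/\pi$. Therefore
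\[
\max\lambda\phi^2=32\sum_{n\text{ odd}}c_n<3.642,\qquad
\int_I\lambda\phi^2e_1^2\,dx=24c_1+16\sum_{n\ge2}c_n<3.085 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:gap}
The exponent $\gamma$ in Section~\ref{sec:linear} cannot be taken to be one constant for all solutions, even in the scalar case. Let $\lambda=4$. The equation linearized at $0$ has the solutions $e^{\pm\sqrt5\,t}\cos3x$, which belong to the second even mode. For the equation linearized at $\phi$, the first mode is $\sn(\beta\theta)\dn(\beta\theta)$, with eigenvalue $3k^2\beta^2=12k^2/(1+k^2)$. The arithmetic--geometric mean formula for $K$ gives $\beta^2\le(1-k^2)^{-1/2}$. With \eqref{eq:sn}, this forces $k^2>5/7$, so the eigenvalue exceeds $5$. Thus the first mode at $\phi$ grows faster than the second even mode at $0$.
\end{remark}

\subsection{Modulated periodic waves}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
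By Lemma~\ref{lem:KO} and boundary regularity, the set of solutions is compact in $C^2_{\rm loc}(\overline S)$. Identify $\mathbb C$ with $\R^2$. Given two solutions $u_0,u_1$, put $u_\tau=(1-\tau)u_0+\tau u_1$. The difference $h=u_1-u_0$ solves \eqref{eq:lin} with
\[
W=4-\lambda+\lambda\int_0^1\bigl(|u_\tau|^2+2u_\tau\otimes u_\tau\bigr)\,d\tau .
\]
With $c=4-\lambda$ and $\sigma=\lambda\int_0^1|u_\tau|^2\,d\tau$, we have
\[
c+\sigma\le W\le c+3\sigma,\qquad 0\le\sigma\le\lambda\phi^2,\qquad \sigma>0\ \text{ on }\{h\ne0\}.
\]
Lemma~\ref{lem:odd}, applied with $u_1(t,x)=u_0(t,-x)$, shows that all solutions are even in $x$. Then $W$ is admissible by Lemma~\ref{lem:phi} and Proposition~\ref{prop:matrix}. By Proposition~\ref{prop:two}, solutions are determined by their data.

Under the assumption in (i), we may multiply $u$ by a constant phase so that $q_u(t_0)$ and $q_u'(t_0)$ are real. Then $u$ and $\bar u$ have the same data at $t_0$, so $u$ is real.

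To prove (ii), write $q=q_u$ and let $t_0$ be a critical point of $|q|^2$. Then $q(t_0)$ and $q'(t_0)$ are orthogonal in $\R^2$. So there is $\alpha\in\R$ such that
\[
e^{i\alpha}\,\overline{q(t_0)}=q(t_0),\qquad -e^{i\alpha}\,\overline{q'(t_0)}=q'(t_0).
\]
By uniqueness, $u(t,x)=e^{i\alpha}\bar u(2t_0-t,x)$. If $t_0<t_1$ are two critical points, we compose the two symmetries and obtain, for some $\omega\in\R$,
\begin{equation}\label{eq:relper}
u(t+T,x)=e^{i\omega T}u(t,x),\qquad T=2(t_1-t_0).
\end{equation}
Then $e^{-i\omega t}u$ is periodic.

If $|q|^2$ has at most one critical point, it has limits as $t\to\pm\infty$. Let $v\ne0$ be a limit of translates of $u$ at either end. Then $|q_v|$ is constant, so every point is critical. Applying \eqref{eq:relper} to $v$, we get $v(t+T,x)=E(T)v(t,x)$ for every $T\in\R$, with $|E(T)|=1$. The function $E$ is continuous and multiplicative. Hence $E(T)=e^{i\omega T}$ for some $\omega\in\R$, and $v=e^{i\omega t}\chi(x)$.
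\end{proof}

\begin{thebibliography}{99}

\bibitem{B} H. Berestycki, \emph{Le nombre de solutions de certains probl\`emes semi-lin\'eaires elliptiques}, J. Funct. Anal. \textbf{40} (1981), 1--29.

\bibitem{BG} H. Berestycki and C. Graham, \emph{A stable-compact method for qualitative properties of semilinear elliptic equations}, arXiv:2309.16642.

\bibitem{Br} H. Brezis, \emph{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. \textbf{12} (1984), 271--282.

\bibitem{CMS} \`A. Calsina, X. Mora and J. Sol\`a-Morales, \emph{The dynamical approach to elliptic problems in cylindrical domains, and a study of their parabolic singular limit}, J. Differential Equations \textbf{102} (1993), 244--304.

\bibitem{CI} N. Chafee and E. F. Infante, \emph{A bifurcation problem for a nonlinear partial differential equation of parabolic type}, Applicable Anal. \textbf{4} (1974), 17--37.

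\bibitem{FSV} B. Fiedler, A. Scheel and M. I. Vishik, \emph{Large patterns of elliptic systems in infinite cylinders}, J. Math. Pures Appl. \textbf{77} (1998), 879--907.

\bibitem{JLX} T. Jin, Y. Liao and J. Xiong, \emph{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity}, arXiv:2611.07636.

\bibitem{K} K. Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations \textbf{45} (1982), 113--127.

\bibitem{KS} K. Kirchg\"assner and J. Scheurle, \emph{On the bounded solutions of a semilinear elliptic equation in a strip}, J. Differential Equations \textbf{32} (1979), 119--148.

\bibitem{KZ} A. Kostianko and S. Zelik, \emph{Inertial manifolds for the 3D Cahn--Hilliard equations with periodic boundary conditions}, Commun. Pure Appl. Anal. \textbf{14} (2015), 2069--2094.

\bibitem{MPS} J. Mallet-Paret and G. R. Sell, \emph{Inertial manifolds for reaction diffusion equations in higher space dimensions}, J. Amer. Math. Soc. \textbf{1} (1988), 805--866.

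\bibitem{M} A. Mielke, \emph{Essential manifolds for an elliptic problem in an infinite strip}, J. Differential Equations \textbf{110} (1994), 322--355.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{WY} J. Wei and W. Yang, \emph{Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction}, arXiv:2612.16302.

\end{thebibliography}

\end{document}
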